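\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\spn}{span}

\title[Sharp separation of Buchstaber invariants]{The sharp separation of Buchstaber invariants on polytopal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Buchstaber number, real Buchstaber number, polytopal sphere, toric lifting problem, finite geometry, Gale duality}

\subjclass[2020]{Primary 57S12; Secondary 52B05, 05B25, 05D10}

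\begin{document}

\begin{abstract}
    For every $n\ge4$ we construct a simple $n$-polytope that supports a small cover but no quasitoric manifold.
    The bound on $n$ is optimal.
    Over polytopal $(n-1)$-spheres, the supremum of the difference between the real and the ordinary Buchstaber number is $0$ for $n\le3$, is $1$ for $n=4$, and is infinite for every $n\ge5$.
    We also determine all pairs of values that the two numbers take on polytopal spheres.
    In particular, the real Buchstaber number can be arbitrarily large while the ordinary one equals $3$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a simplicial complex of dimension $n-1$ with vertex set $[m]=\{1,\ldots,m\}$, and write $\Z_p=\Z/p\Z$.
The torus $T^m$ acts coordinatewise on the moment-angle complex $(D^2,S^1)^K$, and $\Z_2^m$ acts on its real counterpart $(D^1,S^0)^K$.
The maximal rank of a freely acting subtorus in the first case is the \emph{Buchstaber number} $s(K)$.
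The maximal rank of a freely acting subgroup in the second is the \emph{real Buchstaber number} $s_\R(K)$.
One always has
$$
    s(K)\le s_\R(K)\le m-n.
$$

We work with two standard descriptions of these numbers; see~\cite{Ayzenberg2010,Erokhovets2014,Fukukawa-Masuda2011}.
A map from $[m]$ to $\Z^r$ or $\Z_p^r$ is \emph{nondegenerate} if it sends the vertices of each simplex injectively to part of a basis.
\begin{enumerate}
    \item[(A)] The number $m-s(K)$ is the least $r$ for which there is a nondegenerate map to $\Z^r$.
    \item[(B)] We have $s(K)\ge j$ if and only if there is a map $g\colon[m]\to\Z^j$ such that $g([m]\setminus\sigma)$ generates $\Z^j$ for every $\sigma\in K$.
\end{enumerate}
Both statements hold for $s_\R(K)$ with $\Z_2$ in place of $\Z$.
A nondegenerate map to $\Z^n$ or $\Z_p^n$ is called an \emph{integral} or a \emph{mod~$p$ characteristic map}.
When $K$ is dual to a simple polytope, integral and mod~$2$ characteristic maps describe the quasitoric manifolds and the small covers over that polytope~\cite{Davis-Januszkiewicz1991}.

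L\"u's \emph{toric lifting problem}, recorded in~\cite{Choi-Park2016}, asks whether mod~$2$ characteristic maps on PL spheres always lift to integral ones.
They do if $n\le3$, if $m\le n+4$~\cite{Choi-Jang-Vallee2025}, and if $n=4$ and $m\le20$~\cite{Choi-Guan-Jang-Lu2026}.
Ayzenberg~\cite{Ayzenberg2014} and Erokhovets~\cite{Erokhovets2014} raised the related question of whether $s$ and $s_\R$ agree on polytopal spheres.
For the complex of linearly independent subsets of $\Z_2^4$ they differ by exactly one~\cite{Ayzenberg2014,Sun2017}, and upper bounds on the difference for $\Z_2^n$ are given in~\cite{Shen2021}.
We know of no earlier complex, polytopal or not, for which the difference was shown to exceed one.

Choi and Jang~\cite{Choi-Jang2026} recently settled both questions by constructing a polytopal sphere with a mod~$2$ but no mod~$3$ characteristic map.
Their sphere has $n>10^{50}$.
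Barali\'c and \v Skrekovski~\cite{Baralic-Skrekovski2026} then obtained, for all $n\ge4$ and all primes $p>q$, a polytopal $(n-1)$-sphere with a mod~$p$ but no mod~$q$ characteristic map.
Their obstruction is the chromatic number, which cannot separate the primes in the direction needed for the lifting problem.

We prove the theorem of Choi and Jang in every dimension where it can hold, and we determine how far apart the two invariants can be.

\begin{theorem}\label{thm:main}
    For every $n\ge4$, some polytopal $(n-1)$-sphere has a mod~$2$ characteristic map and has no mod~$3$ characteristic map.
\end{theorem}

\begin{theorem}\label{thm:gap}
    As $K$ ranges over the polytopal $(n-1)$-spheres,
    $$
        \sup_K\bigl(s_\R(K)-s(K)\bigr)=
        \begin{cases}
            0 & \text{if } n\le3,\\
            1 & \text{if } n=4,\\
            \infty & \text{if } n\ge5.
        \end{cases}
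    $$
    Moreover, for every $n\ge5$ one of these spheres has a mod~$2$ characteristic map and satisfies $s_\R(K)-s(K)>n/110-7$.
\end{theorem}

\begin{theorem}\label{thm:pairs}
    Let $a$ and $b$ be positive integers.
    There is a polytopal sphere $K$ with $s(K)=a$ and $s_\R(K)=b$ if and only if $a=b$ or $3\le a<b$.
\end{theorem}

The case $n\le3$ of Theorem~\ref{thm:gap} and the necessity in Theorem~\ref{thm:pairs} are known~\cite{Erokhovets2014}.
An integral characteristic map can be reduced modulo~$3$, so Theorem~\ref{thm:main} and the lifting property for $n\le3$ have the following consequence.

\begin{corollary}\label{cor:polytope}
    A simple $n$-polytope supporting a small cover but no quasitoric manifold exists if and only if $n\ge4$.
\end{corollary}

From~\cite{Choi-Jang2026} we take the plan of obstructing modulo~$3$ and of repairing a binary labeling by stellar subdivisions.
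In place of the cyclic polytope used there, we build polytopes with a Ramsey property in each dimension $n\ge4$ (Proposition~\ref{prop:ramsey}).
This step adapts a probabilistic argument of Chen, Pach, Szegedy, and Tardos~\cite{CPST2009} on axis-parallel rectangles.
Theorems~\ref{thm:gap} and~\ref{thm:pairs} also need two new obstructions, Lemmas~\ref{lem:growth} and~\ref{lem:spanning}.
Our spheres have very many vertices, and we do not determine the least possible value of $m$ or of $m-n$.

\section{Finite-geometric obstructions}\label{sec:obstructions}

The first lemma is known for $n=4$~\cite{BVV2023}.
The proof below is a shortened form of the argument for~\cite[Lemma~2.1]{Choi-Jang2026}.

\begin{lemma}\label{lem:bases}
    For $n\ge4$, no map $f\colon\Z_2^n\setminus\{0\}\to\Z_3^n$ sends every basis to a basis.
\end{lemma}
\begin{proof}
    Suppose that $f$ is such a map.
    Restricting to the span of $e_1,\ldots,e_4$ and projecting along $f(e_5),\ldots,f(e_n)$, we may assume $n=4$.

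    Let $\ell=\{a,b,a+b\}$ with $a,b$ independent, and let $C_1,C_2,C_3$ be the nontrivial cosets of $\spn\ell$.
    Fix a pair $\{p,q\}\subset\ell$.
    Any two vectors from different cosets $C_i$ complete $p,q$ to a basis.
    So each vector of $f(C_i)$ lies in exactly one of the four hyperplanes through $f(p)$ and $f(q)$, and different cosets use disjoint sets of hyperplanes.
    At least two cosets therefore use a single hyperplane; call them \emph{attached} to $\{p,q\}$.
    That hyperplane is $\spn f(C_i)$, because any three vectors of $C_i$ are independent.
    The three pairs in $\ell$ give at least six attachments.

    Assume that $f(\ell)$ is independent.
    A coset attached to two pairs then satisfies $\spn f(C_i)=\spn f(\ell)$, and this can hold for only one coset.
    This leaves at most $3+1+1=5$ attachments, a contradiction.

    Hence $f(\ell)$ is dependent for every $\ell$.
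    The restriction of $f$ to a three-dimensional subspace now represents the Fano matroid over $\Z_3$.
    But that matroid is representable only in characteristic two~\cite[Proposition~6.4.8]{Oxley2011}.
\end{proof}

The next lemma rests on the inequality $3^5<2^8$.
Its proof counts configurations in the manner of Katz and Tao~\cite{Katz-Tao1999}.

\begin{lemma}\label{lem:growth}
    Let $r\ge5$.
    If $f\colon\Z_2^r\setminus\{0\}\to\Z_3^q$ sends any five independent vectors to five independent vectors, then
    $$
        2^{8r}<2^{50}\,3^{5q}.
    $$
    In particular, $q>r+r/110-7$.
\end{lemma}
\begin{proof}
    Independent sets with fewer than five elements also have independent images, so $f$ is injective.
    Put $E=\Z_2^r\setminus\{0\}$, $N=|E|$, and $T=10\cdot3^q$.
    For $a\in E$, let
    $$
        y_a=(f(a),a)\in\Z_3^q\times\Z_2^r.
    $$

    We first show that, for each sign $\delta=\pm1$, the expression $y_a+\delta y_b$ takes at most $T$ values.
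    It suffices to fix $w\in\Z_3^q$ and show that $a+b$ takes at most ten values on the solutions of $f(a)+\delta f(b)=w$.
    We may assume that some solution $(a,b)$ has $a\ne b$; put $L=\spn\{a,b\}$.
    For any solution $(a',b')$, the vectors $a,b,a',b'$ are dependent, since their images are.
    Thus $L$ contains one of $a'$, $b'$, $a'+b'$.
    Each of $a',b'$ determines the other, so $a'+b'$ takes at most $3+3+4=10$ values.

    Let $\rho_\delta(a,b)$ be the number of pairs $(a',b')\in E^2$ with $y_{a'}+\delta y_{b'}=y_a+\delta y_b$.
    These pairs have distinct first entries.
    Put $h=N^2/(8T)$.
    Call $(a,b)$ \emph{rich} if $\rho_1(a,b)\ge h$ and $\rho_{-1}(a,b)\ge h$, and \emph{rigid} if $\rho_1(a,b)\le15$.
    At most $2hT=N^2/4$ pairs are not rich, and at most $15T$ pairs are rigid.
    By averaging, we can fix $a\in E$ such that $(a,b)$ is rich for at least $N/2$ elements $b$, and such that
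    $$
        D=\{b\in E : (a,b)\text{ is rigid}\}
    $$
    has at most $30T/N$ elements.

    Consider the tuples $(b,a_1,a_2,a_3,a_4)\in E^5$ for which $a,b,a_1,a_3$ are independent and
    \begin{equation}\label{eq:config}
        y_{a_1}+y_{a_2}=y_a+y_b,\qquad y_{a_3}-y_{a_4}=y_a-y_b.
    \end{equation}
    The binary parts of these equations say that $a_1+a_2=a_3+a_4=a+b$.
    In particular, a tuple is determined by $(a_1,a_2,a_3)$.
    Adding the ternary parts gives
    \begin{equation}\label{eq:relation}
        f(a)+f(a_1)+f(a_2)+f(a_3)-f(a_4)=3f(a)=0.
    \end{equation}

    We claim that $a_1,a_2,a_3\in D$.
    Suppose that $a_i\notin D$ for some $i\le3$.
    The space $U=\spn\{a,b,a_1,a_3\}$ has only $15$ nonzero vectors, so we can write $y_a+y_{a_i}=y_{a'}+y_{a''}$ with $a'\notin U$.
    Consider the five vectors $a'$, $a''$, and $a_j$ for $j\ne i$.
    Their span contains $a_i=\sum_{j\ne i}a_j$, then $a=a'+a''+a_i$, and then $b=a+a_1+a_2$.
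    It thus contains $U$ and $a'$, so the five vectors are independent.
    Substituting $f(a')+f(a'')$ for $f(a)+f(a_i)$ in~\eqref{eq:relation} shows that their images are dependent.
    This contradiction proves the claim.

    Suppose that $h\ge14$.
    There are at least $N/2-1\ge N/4$ choices of $b\ne a$ with $(a,b)$ rich.
    Each leaves at least $h-3$ choices of $a_1$ and then at least $h-7$ choices of $a_3$ in~\eqref{eq:config}.
    By the claim,
    $$
        \frac N4\cdot\frac{h^2}{4}\le|D|^3\le\Bigl(\frac{30T}{N}\Bigr)^3,
    $$
    which gives $N^8\le2^{25}T^5$.
    If $h<14$, then $N^2<112T$, and the same bound follows from $T\ge10$.
    Therefore
    $$
        2^{8r}\le(2N)^8\le2^{33}\,10^5\,3^{5q}<2^{50}\,3^{5q}.
    $$
    The last assertion follows because $5\log_23<7.925$.
\end{proof}

We next consider maps in which the rank goes down.
Call $g\colon\Z_2^k\to\Z_3^j$ \emph{spanning} if it sends every spanning set to a spanning set.
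Equivalently, for each hyperplane $\xi\subset\Z_3^j$ there is a hyperplane $H_\xi\subset\Z_2^k$ containing $g^{-1}(\xi)$.
All hyperplanes here are linear.

\begin{lemma}\label{lem:spanning}
    Let $k\ge1$.
    \begin{enumerate}
        \item The image of a spanning map $\Z_2^k\to\Z_3^3$ meets every hyperplane.
        \item There is no spanning map $\Z_2^k\to\Z_3^4$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $g\colon\Z_2^k\to\Z_3^j$ be a counterexample with $k$ minimal, and choose the hyperplanes $H_\xi$.
    Clearly $k\ge j$.
    If some hyperplane $H$ of $\Z_2^k$ were different from every $H_\xi$, then $g|_H$ would be a smaller counterexample.
    So every hyperplane occurs, and
    $$
        2^k-1\le(3^j-1)/2.
    $$

    For (1), this forces $k=3$, so $g$ sends bases to bases.
    The nonzero vectors give seven distinct points of the projective plane over $\Z_3$, all avoiding some line.
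    They thus lie in an affine plane with nine points.
    Take the affine line through the two unused points.
    Its two parallels consist of image points, so they come from two disjoint dependent triples of nonzero vectors in $\Z_2^3$.
    This is impossible, since any two lines of the Fano plane meet.

    For (2), we have $k\in\{4,5\}$, and Lemma~\ref{lem:bases} excludes $k=4$.
    Let $k=5$.
    We speak of the $40$ points, $130$ lines, and $40$ planes $\xi$ of the projective space of $\Z_3^4$.
    For a subspace $W\subset\Z_2^5$, put
    $$
        \epsilon(W)=\sum_{H\supset W}\bigl(\#\{\xi : H_\xi=H\}-1\bigr)
        =\#\{\xi : H_\xi\supset W\}-\bigl(2^{5-\dim W}-1\bigr),
    $$
    where $H$ runs over hyperplanes.
    Every summand is nonnegative, and $\epsilon(0)=40-31=9$.
    Hence
    \begin{equation}\label{eq:excess}
        0\le\epsilon(W)\le9\quad\text{and}\quad \epsilon(W+W')\ge\epsilon(W)+\epsilon(W')-9.
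    \end{equation}
    If $g(x)=0$ for some $x\ne0$, then $\epsilon(\spn\{x\})=40-15>9$.
    So every nonzero vector is sent to a point.

    Suppose first that these $31$ points are distinct.
    The $16$ vectors outside a hyperplane $H$ are sent outside every plane $\xi$ with $H_\xi=H$.
    Three planes leave at most $12$ points uncovered, so each $H$ occurs at most twice.
    Thus exactly nine pairs of planes have the same $H_\xi$.
    On the other hand, the nine unused points meet at most $9\cdot13=117$ lines, so at least $13$ lines consist of image points.
    The four preimages of such a line span a subspace of dimension at least three, which lies in at most three hyperplanes.
    Two of the four planes through the line therefore have the same $H_\xi$.
    Different lines give different pairs of planes, so there are at least $13$ such pairs, a contradiction.

    It remains to treat the case where two nonzero vectors are sent to the same point.
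    Call the span of any two such vectors \emph{collapsed}.
    A point lies on $13$ planes, so $\epsilon(\ell)\ge13-7=6$ for every collapsed subspace $\ell$.
    Fix one such $\ell$, with its point $P$, and let $W$ be any of the seven three-dimensional subspaces containing $\ell$.
    We claim that
    \begin{equation}\label{eq:W}
        \epsilon(W)\ge\min\{4,\epsilon(\ell)-3\}.
    \end{equation}
    If two vectors of $W\setminus\ell$ are sent to the same point, they span a collapsed subspace $\ell'$ with $W=\ell+\ell'$, and~\eqref{eq:excess} gives $\epsilon(W)\ge\epsilon(\ell)-3$.
    Otherwise $W\setminus\ell$ has four distinct image points.
    Then one of them is $P$, or two of them lie on different lines through $P$.
    In both cases at least seven planes through $P$ contain one of the four points.
    These planes satisfy $H_\xi\supset W$, so $\epsilon(W)\ge7-3=4$.
    This proves~\eqref{eq:W}.

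    Each hyperplane containing $\ell$ contains exactly three of the seven subspaces $W$.
    Summing~\eqref{eq:W} over $W$ yields
    $$
        3\epsilon(\ell)\ge7\min\{4,\epsilon(\ell)-3\}.
    $$
    This is false for each of the possible values $\epsilon(\ell)=6,7,8,9$.
\end{proof}

The restrictions on the invariants come from small determinants.
Recall that a $\{0,1\}$-matrix of order at most three has determinant of absolute value at most two.
If this determinant is odd, it is therefore $\pm1$.

\begin{lemma}\label{lem:upper}
    Let $K$ be a simplicial complex of dimension $n-1$.
    \begin{enumerate}
        \item If $n\le3$, then $s(K)=s_\R(K)$.
        \item If $n=4$, then $s(K)\ge s_\R(K)-1$.
        \item For every $n$, we have $s(K)\ge\min\{3,s_\R(K)\}$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    For (1) and (3), lift the binary maps in (A) and (B), respectively, to $\{0,1\}$-vectors.

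    For (2), lift a nondegenerate map $[m]\to\Z_2^r$ in the same way and append a coordinate equal to $1$.
    A simplex with $d\le4$ vertices gives an $(r+1)\times d$ matrix of rank $d$ modulo~$2$.
    Its row of ones extends to a $d\times d$ submatrix with odd determinant.
    In this submatrix, replace every other row that begins with $1$ by the row of ones minus that row.
    Expanding along the first column leaves a $\{0,1\}$-determinant of order at most three.
    So the minor is $\pm1$, and we have a nondegenerate map to $\Z^{r+1}$.
\end{proof}

Finally, we need the repair procedure of~\cite[Lemma~2.5]{Choi-Jang2026} for labels of rank $r\ge n$.
The proof is the one given there for $r=n$, with maximal minors in place of determinants.

\begin{lemma}\label{lem:subdivision}
    Let $L$ be a polytopal $(n-1)$-sphere, let $r\ge n$, and let $\lambda$ assign a nonzero vector of $\Z_2^r$ to each vertex of $L$.
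    Then $\lambda$ extends to a nondegenerate map to $\Z_2^r$ on some polytopal $(n-1)$-sphere $K$, in such a way that each facet of $L$ with independent labels is a facet of $K$.
\end{lemma}
\begin{proof}
    Lift the labels to vectors $V_i\in\Z^r$ that are independent over $\Q$ on each facet.
    This is possible because a nonzero polynomial cannot vanish on a whole coset of an even lattice $(2\Z)^d$.
    For a facet $F$, let $2^{\nu(F)}$ be the largest power of two dividing all maximal minors of $(V_i)_{i\in F}$.
    The labels on $F$ are independent modulo~$2$ exactly when $\nu(F)=0$.

    Suppose that $\nu(F)$ is positive and maximal.
    There is a nonempty $\tau\subset F$ with $\sum_{i\in\tau}V_i=2^jW$, where $j\ge1$ and $W\not\equiv0\pmod2$.
    All labels are nonzero modulo~$2$, so $|\tau|\ge2$.
    Perform the stellar subdivision at $\tau$, and give the new vertex the vector $W$.
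    This keeps all vertices and preserves polytopality~\cite{Ewald-Shephard1974}.
    It affects only the facets $G\supset\tau$, and these have $\nu(G)>0$.
    The maximal minors of a facet replacing $G$ are $\pm2^{-j}$ times those of $G$.
    Hence the maximum of $\nu$ drops, or it is attained on fewer facets.
    After finitely many steps, $\nu$ vanishes identically.
\end{proof}

\section{Construction of spheres of given dimension}\label{sec:dimension}

Let $<_1,\ldots,<_n$ be linear orders on a finite set $V$ with $|V|>n$.
Call an $n$-element subset a \emph{corner} if it can be written as $\{v_1,\ldots,v_n\}$ so that $v_j$ is its largest element for $<_j$, for every $j$, and no other $v\in V$ satisfies $v\le_jv_j$ for all $j$.
The following fact is familiar from the theory of Scarf complexes~\cite{BPS1998}; see also~\cite{Pach-Tardos2013}.

\begin{lemma}\label{lem:corners}
    There is a simplicial $n$-polytope, with vertices indexed by a subset of $V$, in which every corner is a facet.
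\end{lemma}
\begin{proof}
    Let $\rho_j(v)$ be the position of $v$ in $<_j$, and put $p_v=(t^{\rho_1(v)},\ldots,t^{\rho_n(v)})\in\R^n$ with $t$ large.
    Given a corner $\{v_1,\ldots,v_n\}$, divide the $j$th coordinate by $t^{\rho_j(v_j)}$ and call the result $z_j$.
    In these coordinates, $p_{v_j}$ tends to $e_j$ as $t\to\infty$.
    So for large $t$, the points $p_{v_j}$ affinely span a hyperplane $\sum_j\alpha_jz_j=1$ with all $\alpha_j>1/2$.
    Every other $p_v$ has positive coordinates, one of which is at least $t$, and hence satisfies $\sum_j\alpha_jz_j>1$.
    One value of $t$ serves for all corners.
    A small perturbation into general position makes the convex hull simplicial and keeps these facets.
\end{proof}

\begin{proposition}\label{prop:ramsey}
    Let $n\ge4$ and $c\ge1$, and let $E$ be a finite set with $|E|\ge n$.
    There are a simplicial $n$-polytope $P$ and a labeling $\lambda$ of its vertices by elements of $E$ with the following property.
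    For every coloring $\chi$ of the vertices by elements of $[c]$, there is a map $f\colon E\to[c]$ such that each $n$-element subset of $E$ equals $\lambda(F)$ for some facet $F$ on which $\chi=f\circ\lambda$.
\end{proposition}
\begin{proof}
    Put $e=|E|$ and identify $E$ with $\Z/e\Z$.
    Let $T$ be the set of $n$-tuples of distinct elements of $E$, and put
    $$
        Y=T\times[c]\times[n],\qquad M=|Y|,\qquad w(\tau,h,j)=\tau_j.
    $$
    By symmetry, $w\colon Y\to E$ takes each value $M/e$ times.
    The sets $\{(\tau,h)\}\times[n]$ are called \emph{slots}.
    Fix an integer $D>M\cdot M!\cdot\log c$, and let
    $$
        N=M^D,\qquad V=\{1,\ldots,N\},\qquad\lambda(v)=v\bmod e.
    $$

    We partition $V$ into smaller and smaller \emph{rows} in $D$ rounds, beginning with the single row $V$.
    When a row is read in increasing order, its labels will increase by one at each step.
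    In a round, cut each row into \emph{cells} $C_0,C_1,\ldots$ of $M$ consecutive elements.
    A cell contains each label $M/e$ times.
    For each cell $C_u$ we can therefore choose a bijection $\beta_u\colon Y\to C_u$ such that
    \begin{equation}\label{eq:admissible}
        \lambda(\beta_u(y))=w(y)+u\qquad(y\in Y).
    \end{equation}
    Replace the row by the $M$ rows $\{\beta_0(y),\beta_1(y),\ldots\}$, one for each $y\in Y$.
    By~\eqref{eq:admissible}, their labels again increase by one at each step.

    Give $v\in V$ the word in $Y^D$ whose $i$th letter is the $y$ assigned to $v$ in round $i$.
    Two elements lie in the same row at the start of round $i$ exactly when their first $i-1$ letters agree.
    The final rows are singletons, so all words are different.

    Next choose linear orders $<_3,\ldots,<_n$ on $Y$ such that the $j$th element of each slot is the largest element of that slot for $<_j$.
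    We also require that slots be intervals for $<_3$ and that $<_4$ be the reverse of $<_3$.
    To arrange this, let $<_3$ list each slot consecutively, starting with its fourth element and ending with its third.
    Comparing words lexicographically turns these into orders $<_3,\ldots,<_n$ on $V$.
    Let $<_1$ be the usual order on $V$, and let $<_2$ be its reverse.

    Let $C$ be a cell of round $i$ with bijection $\beta$, and put $v_j=\beta(\tau,h,j)$ for some slot.
    We claim that $\{v_1,\ldots,v_n\}$ is a corner whenever
    \begin{equation}\label{eq:extreme}
        v_1=\max_jv_j\quad\text{and}\quad v_2=\min_jv_j
    \end{equation}
    in the usual order.
    These elements share their first $i-1$ letters, so $v_j$ is the largest of them for $<_j$, for every $j$.
    Suppose that $v\le_jv_j$ for all $j$.
    From $v_4\le_3v\le_3v_3$ we see that $v$ lies in the row containing $C$, and that its $i$th letter belongs to our slot.
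    From $v_2\le v\le v_1$ we then get $v\in C$.
    Hence $v$ is one of the $v_j$, as claimed.

    Fix a coloring $\chi\colon V\to[c]$.
    Call a cell, together with its bijection, \emph{good} if there is $f\colon E\to[c]$ with the following property: each $n$-element subset of $E$ is the label set of the image of some slot, where this image satisfies~\eqref{eq:extreme} and $\chi=f\circ\lambda$ on it.

    Every cell $C_u$ has at least one good bijection.
    Indeed, let $f(a)$ be a most frequent color among the elements of $C_u$ with label $a$.
    The number of elements with label $a$ and color $f(a)$ is at least
    $$
        \frac{M}{ec}=n!\binom{e-1}{n-1}\ge\binom{e-1}{n-1}.
    $$
    So there are pairwise disjoint $n$-element sets $F_\sigma\subset C_u$, one for each $n$-element set $\sigma\subset E$, with $\lambda(F_\sigma)=\sigma$ and $\chi=f\circ\lambda$ on $F_\sigma$.
    List $F_\sigma$ as $v_1,\ldots,v_n$ so that~\eqref{eq:extreme} holds.
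    Put $\tau=(\lambda(v_1)-u,\ldots,\lambda(v_n)-u)$ and $\beta_u(\tau,1,j)=v_j$.
    Different sets $\sigma$ use different slots.
    This partial assignment satisfies~\eqref{eq:admissible}, and it extends to a bijection that does, since both sides of~\eqref{eq:admissible} must take each value $M/e$ times.

    Now, in each round, choose the bijections independently and uniformly among those satisfying~\eqref{eq:admissible}.
    Conditionally on the earlier rounds, each of the $N/M$ cells of a round is good with probability at least $1/M!$, independently of the others.
    The probability that no cell of any round is good for $\chi$ is thus at most
    $$
        \Bigl(1-\frac1{M!}\Bigr)^{DN/M}\le\exp\Bigl(-\frac{DN}{M\cdot M!}\Bigr)<c^{-N}.
    $$
    There are only $c^N$ colorings, so for some choice of bijections every coloring has a good cell.
    Let $P$ be the polytope that Lemma~\ref{lem:corners} gives for the resulting orders.
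    Any coloring of its vertices extends to $V$, and a good cell supplies the map $f$ and the required facets.
\end{proof}

\begin{remark}
    If $|E|>c(n-1)$, then $f$ is constant on some $n$-element set, so every $c$-coloring of $P$ has a monochromatic facet.
    Simplicial $n$-polytopes therefore have unbounded weak chromatic number for each $n\ge4$.
    For $n\ge5$ this is due to Dobbins and Lee~\cite{Dobbins-Lee2026}.
\end{remark}

We can now transfer the obstructions of Section~\ref{sec:obstructions} to spheres without raising the dimension.

\begin{proposition}\label{prop:transfer}
    Let $4\le n\le r$ and $q\ge1$.
    Suppose that no map $\Z_2^r\setminus\{0\}\to\Z_3^q$ sends every independent $n$-tuple to an independent $n$-tuple.
    Then some polytopal $(n-1)$-sphere has a nondegenerate map to $\Z_2^r$ and none to $\Z_3^q$.
\end{proposition}
\begin{proof}
    Take $P$ and $\lambda$ from Proposition~\ref{prop:ramsey} with $E=\Z_2^r\setminus\{0\}$ and $c=3^q$.
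    Apply Lemma~\ref{lem:subdivision} to $\partial P$ and $\lambda$, and let $K$ be the resulting sphere.
    It has a nondegenerate map to $\Z_2^r$.

    Suppose that $\chi$ is a nondegenerate map from $K$ to $\Z_3^q$.
    Viewing $\chi$ as a coloring of the vertices of $P$, we obtain $f\colon E\to\Z_3^q$.
    An independent $n$-element set $\sigma\subset E$ equals $\lambda(F)$ for a facet $F$ of $P$ on which $\chi=f\circ\lambda$.
    Since its labels are independent, $F$ is also a facet of $K$.
    So $f$ sends $\sigma$ to $n$ independent vectors, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:bases}, Proposition~\ref{prop:transfer} applies with $r=q=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
    The cases $n\le4$ follow from Lemma~\ref{lem:upper} and Theorem~\ref{thm:main}.
    Let $n\ge5$ and $r\ge\max\{n,8\}$, and put $q=\lfloor r+r/110-7\rfloor$.
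    By Lemma~\ref{lem:growth}, Proposition~\ref{prop:transfer} applies; let $K$ be the sphere it provides.
    A nondegenerate map to $\Z^{q'}$ with $q'\le q$ would reduce to a nondegenerate map to $\Z_3^q$.
    Hence (A) gives $m-s(K)\ge q+1$ and $m-s_\R(K)\le r$, so that
    $$
        s_\R(K)-s(K)>r/110-7.
    $$
    Letting $r$ grow with $n$ fixed shows that the supremum is infinite.
    Taking $r=n$ proves the last assertion, which is trivial for $n<8$.
\end{proof}

\section{Construction of spheres with given invariants}\label{sec:pairs}

We use Gale duality in the following form; see~\cite[Lecture~6]{Ziegler1995}.
Let $\gamma_i\in\R^d$, $i\in I$, be finitely many vectors, any $d$ of which are linearly independent.
Suppose that
$$
    N_y=\{i\in I : \langle y,\gamma_i\rangle>0\}
$$
has at least two elements for every $y\ne0$.
Then there is a polytopal sphere on the vertex set $I$ whose nonfaces are exactly the sets containing some $N_y$ with $y\ne0$.

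Over the field $\Z_p$, the condition on $g$ in (B) can be restated as follows:
\begin{equation}\label{eq:nonface}
    \{i : g(i)\notin\xi\}\text{ is a nonface for every hyperplane }\xi\subset\Z_p^j.
\end{equation}

\begin{proposition}\label{prop:three}
    For every $k\ge3$ there is a polytopal sphere $K$ with $s(K)=3$ and $s_\R(K)=k$.
\end{proposition}
\begin{proof}
    Let $\Phi$ be the set of nonzero linear functionals on $\Z_2^k$.
    For $x\in\Z_2^k$, put $A_x=\{\varphi\in\Phi : \varphi(x)=1\}$.
    Let $\cS$ consist of all subsets of the sets $A_x$, and for each $S\in\cS$ fix $x_S$ with $S\subset A_{x_S}$.

    Given $y\in\R^\Phi$ and $t\in\R_{>0}^\Phi$, say that $\varphi$ \emph{dominates $y$ at $t$} if
    $$
        |y_\varphi|\,t_\varphi>2\sum_{\psi\ne\varphi}|y_\psi|\,t_\psi.
    $$
    Finitely many nonzero vectors $y$ all have dominating coordinates at a common $t$: take the $t_\varphi$ to be distinct powers of a large number.
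    The condition is open in $y$ and invariant under scaling.
    By compactness of a product of unit spheres, there is a finite set $\cT$ such that any $\max\{40,2^{k+1}\}$ nonzero vectors have dominating coordinates at a common $t\in\cT$.

    Put $I=\cS\times\cT\times\{1,2\}$.
    For each $i=(S,t,u)\in I$, choose $\gamma_i\in\R^\Phi$ such that, for every $\varphi$,
    $$
        t_\varphi<|\gamma_{i,\varphi}|<2t_\varphi,\quad\text{and}\quad\gamma_{i,\varphi}>0\iff\varphi\in S.
    $$
    These conditions are open, so we may take the vectors in general position.
    If $\varphi$ dominates $y$ at $t$, then $\langle y,\gamma_i\rangle$ has the sign of $y_\varphi\gamma_{i,\varphi}$.
    Using $S=\{\varphi\}$ or $S=\varnothing$, we see that $|N_y|\ge2$ for every $y\ne0$.
    Let $K$ be the polytopal sphere given by Gale duality.

    The map $g(S,t,u)=x_S$ satisfies~\eqref{eq:nonface}, since the set where $\varphi\circ g=1$ contains $N_{e_\varphi}$.
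    So $s_\R(K)\ge k$, and Lemma~\ref{lem:upper}(3) gives $s(K)\ge3$.

    For the upper bounds, suppose that $g\colon I\to\Z_p^j$ satisfies~\eqref{eq:nonface}, where $(p,j)$ is $(2,k+1)$ or $(3,4)$.
    By (B), it suffices to reach a contradiction in both cases.
    For each hyperplane $\xi$, choose $y_\xi\ne0$ with $N_{y_\xi}\subset\{i : g(i)\notin\xi\}$.
    Choose $t\in\cT$ at which every $y_\xi$ has a dominating coordinate $\varphi_\xi$.
    Call $\xi$ \emph{positive} or \emph{negative} according to the sign of this coordinate of $y_\xi$, and put $h(S)=g(S,t,1)$.
    If $h(S)\in\xi$, then $(S,t,1)\notin N_{y_\xi}$.
    Therefore
    \begin{equation}\label{eq:signs}
        h(S)\in\xi\quad\Longrightarrow\quad
        \begin{cases}
            \varphi_\xi\notin S & \text{if $\xi$ is positive},\\
            \varphi_\xi\in S & \text{if $\xi$ is negative}.
        \end{cases}
    \end{equation}

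    Let $(p,j)=(2,k+1)$.
    The sets $A_{e_1},\ldots,A_{e_k}$ cover $\Phi$, so $\Phi$ has a partition into sets $S_1,\ldots,S_k\in\cS$.
    The vectors $h(S_1),\ldots,h(S_k)$ lie in some hyperplane $\xi$.
    By~\eqref{eq:signs}, $\varphi_\xi$ belongs to none or to all of the parts, which is absurd.

    Let $(p,j)=(3,4)$.
    We first show that no negative hyperplane contains a value of $h$.
    Suppose that $\xi_0$ is negative and $h(S_0)\in\xi_0$.
    Choose a one-dimensional subspace $U$ with $h(S_0)\in U\subset\xi_0$, and define
    $$
        \bar h\colon\Z_2^k\to\Z_3^4/U,\qquad \bar h(x)=h(A_x\setminus S_0)+U.
    $$
    Let $\xi\supset U$ be a hyperplane with $\bar h(x)\in\xi/U$.
    Then $\xi$ contains the values of $h$ at the disjoint sets $S_0$ and $A_x\setminus S_0$.
    By~\eqref{eq:signs}, $\xi$ is positive and $\varphi_\xi$ lies in neither set, so $\varphi_\xi(x)=0$.
    Thus $\bar h$ is spanning, and its image misses the hyperplane $\xi_0/U$.
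    This contradicts Lemma~\ref{lem:spanning}(1).

    Consequently, $h(A_x)\in\xi$ implies that $\xi$ is positive, and hence that $\varphi_\xi(x)=0$.
    So $x\mapsto h(A_x)$ is a spanning map $\Z_2^k\to\Z_3^4$, contrary to Lemma~\ref{lem:spanning}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
    Necessity follows from $s(K)\le s_\R(K)$ and Lemma~\ref{lem:upper}(3).

    For sufficiency, note that suspension preserves polytopality and raises both invariants by exactly one.
    Indeed, a nondegenerate map of rank $r$ on $K$ extends to one of rank $r+1$ on the suspension, by sending both new vertices to a new basis vector.
    Conversely, projecting along the vector of a new vertex turns a nondegenerate map of rank $r+1$ on the suspension into one of rank $r$ on $K$.
    Since $m$ increases by two, the assertion follows from (A).

    The $0$-sphere has $s=s_\R=1$, so its iterated suspensions realize all pairs $(a,a)$.
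    For $3\le a<b$, take the sphere of Proposition~\ref{prop:three} with $k=b-a+3$ and suspend it $a-3$ times.
\end{proof}

\end{document}
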